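\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{facta}{Theorem A}
\newtheorem*{factb}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbf D}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\rm E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Radial oscillation: a short proof]
{A short proof of the radial oscillation theorem for the Korenblum class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the law of the iterated logarithm of Lyubarskii and
Malinnikova for harmonic functions with a two-sided Korenblum estimate. An
exact identity takes the place of martingale approximation. The proof also
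gives the best constant, which is $2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns real-valued harmonic functions in the unit disk $\D$ for
which
\begin{equation}
\label{eq:growth}
|u(z)|\le\log\frac{e}{1-|z|},\qquad z\in\D,
\end{equation}
so that both $u$ and $-u$ lie in the class introduced by Korenblum \cite{K}.
Such a function may be comparable in modulus to its majorant on much of the
disk, but it can stay above a positive multiple of the majorant only along a
null set of radii, see \cite{BLMT}. Lyubarskii and Malinnikova \cite{LM}
measured the resulting cancellation by means of the weighted average
\[
I_u(R,\phi)=\int_{1/2}^R
\frac{u(re^{i\phi})}{(1-r)\left(\log\frac1{1-r}\right)^2}\,dr .
\]
The trivial bound for it is of order $\log\log\frac1{1-R}$. We prove their
main theorem in the following form, where $\log_4=\log\log\log\log$.

\begin{theorem}
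\label{th:main}
Let $u$ be harmonic in $\D$ and satisfy \eqref{eq:growth}. Then
\begin{equation}
\label{eq:main}
\limsup_{R\nearrow1}|I_u(R,\phi)|
\left(\log\log\frac1{1-R}\,\log_4\frac1{1-R}\right)^{-1/2}\le 2
\end{equation}
for almost every $\phi\in(-\pi,\pi]$, and, with an absolute constant $K$,
\begin{equation}
\label{eq:mean}
\int_{-\pi}^{\pi}I_u(R,\phi)^2\,d\phi\le K\log\log\frac1{1-R},
\qquad \frac34\le R<1 .
\end{equation}
\end{theorem}

In \cite{LM} the constant in \eqref{eq:main} is not specified. A lower bound
on $R$ in \eqref{eq:mean} is implicit there, since the right-hand side
vanishes at $R=1-1/e$; any number in $(1-1/e,1)$ may replace $3/4$.

The original proof represents $u$ by a premeasure, splits $I_u$ into atoms, and
assembles the atoms into super-dyadic martingales on several shifted grids.
Eikrem, Malinnikova, and Mozolyako \cite{EMM} treated doubling majorants in a
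half-space by means of wavelets. The shortest earlier argument known to us is
that of Mozolyako \cite{Mo}, which also covers Lipschitz domains. He uses
gradient estimates to approximate the weighted average by a Bloch function,
invokes the Makarov--Llorente approximation of Bloch functions by dyadic
martingales, and thins out the resulting martingale. All three proofs end with
an appeal to the law of the iterated logarithm for martingales.

Our proof needs none of these steps. Let $Z_\rho$ be the point at which
Brownian motion started at the origin first meets the circle $|z|=\rho$. Then
$u(Z_\rho)$ is already a martingale, it inherits the bound \eqref{eq:growth},
and the Poisson formula gives
\[
u(rZ_1)=\E\big(u(Z_{\sqrt r})\,\big|\,Z_1\big).
\]
So it suffices to estimate the weighted average of this martingale, and for
that Doob's maximal inequality is enough.

The tools are classical. The identity above is an instance of Rota's dilation
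\cite{Ro}, see also \cite{S}. The exponential martingale of Lemma \ref{l:exp}
is a standard one \cite[Chapter 2]{EK}, and summing such martingales over the
parameter is the method of mixtures of Robbins and Siegmund, see \cite{Rb}.
We prove what we need of all three. Brownian motion was used for Makarov's law
for Bloch functions by Ba\~nuelos \cite{B} and Lyons \cite{L}. The work closest
in plan to ours is that of Llorente and Nicolau \cite{LN} on H\"older
functions. They estimate weighted sums of a dyadic martingale of exponential
growth, and recover their integral, up to a bounded error, by averaging over
translated and dilated grids. Our contribution is the observation that Rota's
identity performs such an averaging for $I_u$ exactly. Nothing is lost on the
way, even in the constant:

\begin{theorem}
\label{th:sharp}
For every $\delta>0$ there is a harmonic function satisfying \eqref{eq:growth}
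for which the upper limit in \eqref{eq:main} exceeds $2-\delta$ for almost
every $\phi$.
\end{theorem}

Section 2 recalls two textbook facts. The whole proof of Theorem \ref{th:main}
is in Section 3. Section 4, on which that proof does not depend, contains the
example for Theorem \ref{th:sharp}.

\section{Preliminaries}

\subsection{Brownian motion}
Consider planar Brownian motion started at $0$. For $0<\rho\le1$ let
$\tau_\rho$ be the first time at which it meets the circle $|z|=\rho$, let
$Z_\rho$ be its position at that time, and let $\G_\rho$ be the
$\sigma$-algebra of events up to $\tau_\rho$. Kakutani's theorem, combined with
the strong Markov property, reads as follows \cite[Chapters 2 and 3]{MP}.

\begin{facta}
The point $Z_\rho$ is uniformly distributed on $|z|=\rho$. If
$\rho<\rho'\le 1$, then the conditional distribution of $Z_{\rho'}$ given
$\G_\rho$ is the harmonic measure of the disk $|z|<\rho'$ at the point
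$Z_\rho$.
\end{facta}

In particular, $u(Z_\rho)$, $0<\rho<1$, is a martingale whenever $u$ is
harmonic in $\D$. Its paths are left-continuous, since
$\rho\mapsto\tau_\rho$ is. Hence the integrals along paths used below are well
defined and adapted.

\subsection{Martingales}
We use Doob's maximal inequality in its simplest form \cite[Chapter 2]{EK}.

\begin{factb}
If $\{f_n\}_{n\ge0}$ is a nonnegative martingale and $x>0$, then the
probability that $\sup_n f_n>x$ is at most $\E f_0/x$.
\end{factb}

Integration against $dx/x$ over $(1,\infty)$ gives
\begin{equation}
\label{eq:doob}
\E\log^+\sup_n f_n\le\E f_0 .
\end{equation}

\section{From radii to martingales}

\subsection{Construction of the martingale}

\begin{lemma}
\label{l:rota}
If $u$ is harmonic in $\D$ and $0<\rho<1$, then
$\E(u(Z_\rho)\,|\,Z_1)=u(\rho^2Z_1)$.
\end{lemma}

\begin{proof}
Write $Z_\rho=\rho e^{i\theta}$, $Z_1=e^{i\phi}$, and let
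$P(z)=(1-|z|^2)/|1-z|^2$ be the Poisson kernel. By Theorem A the pair
$(\theta,\phi)$ has density $(2\pi)^{-2}P(\rho e^{i(\phi-\theta)})$, which is
symmetric in $\theta$ and $\phi$. The conditional expectation is therefore
\[
\frac1{2\pi}\int_{-\pi}^{\pi}P(\rho e^{i(\phi-\theta)})\,
u(\rho e^{i\theta})\,d\theta=u(\rho^2e^{i\phi}),
\]
by the Poisson formula for the function $z\mapsto u(\rho z)$.
\end{proof}

Now let $u$ satisfy \eqref{eq:growth}. We take $t=\log\log\frac1{1-r}$ as the
new variable, that is, we put $r_t=1-\exp(-e^t)$ for $t\ge0$. Then
\[
I_u(r_t,\phi)=I_u(r_0,\phi)+J_t(e^{i\phi}),\qquad
J_t(\zeta)=\int_0^te^{-s}u(r_s\zeta)\,ds,
\]
and $|I_u(r_0,\phi)|\le\int_{\log2}^1(1+x)x^{-2}dx<1$. Thus it is enough to
estimate $J_t$. Put
\[
M_t=u(Z_{\sqrt{r_t}}),\qquad Y_t=e^{-t}M_t,\qquad S_t=\int_0^tY_s\,ds .
\]
The process $M_t$ is a martingale with respect to $\F_t=\G_{\sqrt{r_t}}$. Since
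$1-\sqrt r\ge(1-r)/2$, condition \eqref{eq:growth} gives $|M_t|\le e^t+2$.
Hence
\begin{equation}
\label{eq:Y}
|Y_t|\le3,\qquad \int_0^tY_s^2\,ds\le\int_0^t(1+2e^{-s})^2ds\le t+6 .
\end{equation}
By Lemma \ref{l:rota} and Fubini's theorem,
\begin{equation}
\label{eq:key}
J_t(Z_1)=\E(S_t\,|\,Z_1).
\end{equation}

\subsection{Mean estimates}
For $s<\sigma$ the martingale property gives
$\E\,Y_sY_\sigma=e^{s-\sigma}\E\,Y_s^2$. Since $Z_1$ is uniformly distributed
on the unit circle $\T$, relations \eqref{eq:key} and \eqref{eq:Y} yield
\[
\frac1{2\pi}\int_{-\pi}^{\pi}J_t(e^{i\phi})^2d\phi\le\E\,S_t^2
=2\int_0^t\E\,Y_s^2\int_s^te^{s-\sigma}d\sigma\,ds\le2(t+6).
\]
This proves \eqref{eq:mean}, because $t\ge\log\log4>0$ when $r_t\ge3/4$.

\subsection{The law of the iterated logarithm}

\begin{lemma}
\label{l:exp}
For $0<\lambda\le1/6$ the process
\[
G_t^\lambda=(1+\lambda Y_t)\exp\int_0^t\frac{\lambda Y_s}{1+\lambda Y_s}\,ds
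\]
is a positive martingale.
\end{lemma}

\begin{proof}
By \eqref{eq:Y} we have $|\lambda Y_t|\le1/2$. Let
$A_t=\exp\big(-\int_0^t(1+\lambda Y_s)^{-1}ds\big)$. Then
$G_t^\lambda=e^tA_t+\lambda A_tM_t$ and $(e^tA_t)'=-\lambda A_t'M_t$ for almost
all $t$. So, for $s<t$,
\[
G_t^\lambda-G_s^\lambda=\lambda A_s(M_t-M_s)
+\lambda\int_s^tA_\sigma'(M_t-M_\sigma)\,d\sigma .
\]
The variables $A_\sigma$ and $A'_\sigma=-A_\sigma/(1+\lambda Y_\sigma)$ are
bounded and $\F_\sigma$-measurable. Hence both terms have zero conditional
expectation given $\F_s$.
\end{proof}

From $x/(1+x)=x-x^2/(1+x)$ and \eqref{eq:Y} we get
\begin{equation}
\label{eq:logG}
\log(2G_t^\lambda)\ge\lambda S_t-\frac{\lambda^2(t+6)}{1-3\lambda}.
\end{equation}
Fix $q>1$, let $\lambda_k=q^{-k}/6$, and define
\[
f_n=2\sum_{k\ge1}k^{-q}G_n^{\lambda_k},\qquad W=\log^+\sup_{n\ge0}f_n .
\]
The sequence $\{f_n\}$ is a positive martingale with
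$f_0\le3\sum k^{-q}<\infty$, so $W$ is integrable by \eqref{eq:doob}. Since
$\log(2G_n^{\lambda_k})\le q\log k+W$, inequality \eqref{eq:logG} gives
\[
S_n\le\frac{\lambda_k(n+6)}{1-3\lambda_k}+\frac{q\log k+W}{\lambda_k}
\]
for all positive integers $n$ and $k$. We take conditional expectations given
$Z_1$ and write $\E(W|Z_1)=w(Z_1)$. By \eqref{eq:key}, for almost every
$\zeta\in\T$ we have $w(\zeta)<\infty$ and
\[
J_n(\zeta)\le\frac{\lambda_k(n+6)}{1-3\lambda_k}
+\frac{q\log k+w(\zeta)}{\lambda_k}\qquad\text{for all } n \text{ and } k.
\]
For large $n$ choose $k$ so that
$\lambda_k\le(n^{-1}\log\log n)^{1/2}<q\lambda_k$. Then $\lambda_k\to0$ and
$\log k\le\log\log n+O(1)$ as $n\to\infty$, whence
\[
\limsup_{n\to\infty}\frac{J_n(\zeta)}{(n\log\log n)^{1/2}}\le1+q^2 .
\]
The integer $n$ can be replaced by a real variable $t$, since $|J_t-J_n|\le2$
for $n\le t\le n+1$. Letting $q\searrow1$ along a sequence, and applying the
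result to $u$ and to $-u$, we obtain \eqref{eq:main}. Theorem \ref{th:main} is
proved. \qed

\begin{remark}
The coefficient of $\lambda$ in the expansion of $G_t^\lambda$ is the
martingale $S_t+Y_t$. It is the continuous counterpart of the martingale
transforms in the model example of \cite[Section 2]{LM} and in
\cite[Section 2]{LN}.
\end{remark}

\section{Sharpness of the constant: Example}

\subsection{Construction}
The estimates of Section 3 are asymptotically exact when $Y_t$ takes only the
values $\pm1$. To prove Theorem \ref{th:sharp} we imitate such a process on
$\T$, which we identify with $[0,1)$ by $\phi=2\pi x$.

Fix an integer $m\ge2$, define $a\in(1,2]$ by $1/a=1-2^{1-m}$, and let
$n_j=\lceil a^j\rceil$. Choose $p$ so large that
\begin{equation}
\label{eq:p}
n_{j+1}-n_j\ge m\quad\text{and}\quad16\,a^{j+1}2^{n_j-n_{j+1}}\le1
\qquad\text{for } j\ge p-1 .
\end{equation}
Let $\ve_p(x)$ be $1$ or $-1$ according as the binary digit of $x$ in place
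$n_p+1$ is $0$ or $1$. For $j>p$ let $\ve_j=-\ve_{j-1}$ if the digits in places
$n_j+1,\dots,n_j+m$ all vanish, and let $\ve_j=\ve_{j-1}$ otherwise. Put
$g_{p-1}=0$ and $g_j=a^j\ve_j$ for $j\ge p$. The difference $d_j=g_j-g_{j-1}$
satisfies $|d_j|\le2a^j$ and, by the choice of $a$, has mean zero on every
dyadic interval of length $2^{-n_j}$.

For $s\ge0$ let $P_sf$ denote the Poisson integral of $f$ on the circle of
radius $1-2^{-s}$. Its kernel has total variation at most $4\cdot2^s$, so
$\|P_sd_j\|_\infty\le8a^j2^{s-n_j}$. Hence $h_s=\sum_{j\ge p}P_sd_j$ is the
restriction to that circle of a function $h$ harmonic in $\D$. Since
$a2^{-m}\le1/2$, we have
\begin{equation}
\label{eq:tail}
\|h_s-P_sg_j\|_\infty\le16\,a^{j+1}2^{s-n_{j+1}},\qquad j\ge p-1 .
\end{equation}
Given $s$, take the least $j\ge p-1$ with $s\le n_j$. Then
$\|g_j\|_\infty\le as$, and \eqref{eq:p} and \eqref{eq:tail} give
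$|h_s|\le as+1$. Therefore $u=a^{-1}(\log2)\,h$ satisfies \eqref{eq:growth}.

\subsection{Estimate from below}
Below, $C$ denotes constants depending only on $m$. The function $g_j$ is
constant on dyadic intervals of length $2^{-n_j-m}$, so
\[
\|g_j(\cdot+y)-g_j\|_1\le2a^j\min(1,2^{n_j+m}|y|)\le Ca^j(2^{n_j}|y|)^{1/2}.
\]
The kernel of $P_s$ is at most $C\min(2^s,2^{-s}y^{-2})$ for $|y|\le1/2$.
Integrating against it, we find
$\|P_sg_j-g_j\|_1\le Ca^j2^{(n_j-s)/2}$. Together with \eqref{eq:tail} this
gives
\[
\sum_{j\ge p}\int_{n_j}^{n_{j+1}}\|h_s-g_j\|_1\,\frac{ds}{s^2}
\le C\sum_{j\ge p}\frac{a^j}{n_j^2}<\infty .
\]
Moreover, $a^j(n_j^{-1}-n_{j+1}^{-1})=1-1/a+O(a^{-j})$. Let $R_N=1-2^{-n_N}$
and $D_j=\ve_j-\ve_{j-1}/a$. It follows that, for almost every $x$, as
$N\to\infty$,
\[
aI_u(R_N,2\pi x)=\int_1^{n_N}h_s(x)\,\frac{ds}{s^2}
=\Big(1-\frac1a\Big)\sum_{j=p}^{N-1}\ve_j(x)+O(1)
=\sum_{j=p+1}^{N}D_j(x)+O(1).
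\]

Stout's theorem \cite{St} states, in particular, that for uniformly bounded
martingale differences $D_j$ with constant conditional variance $b>0$ one has
\[
\limsup_{N\to\infty}\,(N\log\log N)^{-1/2}\sum_{j\le N}D_j=\sqrt{2b}
\quad\text{almost surely}.
\]
Our $D_j$ are such differences for the filtration generated by $\{\ve_j\}$,
with $b=1-a^{-2}$. Since $\log\log\frac1{1-R_N}=N\log a+O(1)$, the upper limit
in \eqref{eq:main} is almost everywhere at least
\[
\frac1a\left(\frac{2(1-a^{-2})}{\log a}\right)^{1/2}.
\]
As $m\to\infty$ we have $a\to1$, and this quantity tends to $2$. Theorem
\ref{th:sharp} follows. \qed

\subsection{Concluding remark}
Section 3 uses neither the dimension nor the particular majorant. Let
$v:[0,1)\to[1,\infty)$ be an increasing homeomorphism with
$v(\sqrt r)\le Dv(r)$, and let $u$ be harmonic in the unit ball of $\R^d$ with
$|u(x)|\le v(|x|)$. Lemma \ref{l:rota} remains true, because the kernel
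$(1-\rho^2)|\zeta-\rho\xi|^{-d}$ is symmetric in the unit vectors $\xi$ and
$\zeta$. Define $r_t$ by $v(r_t)=e^t$. The martingale associated with $u/D$
then satisfies $|M_t|\le e^t$, and the same proof gives
\[
\limsup_{R\nearrow1}\big(\log v(R)\,\log\log\log v(R)\big)^{-1/2}
\left|\int_0^Ru(r\zeta)\,\frac{dv(r)}{v(r)^2}\right|\le2D
\]
for almost every unit vector $\zeta$. This is the analogue for the ball of the
law proved in \cite{EMM}, with a constant independent of $d$. The argument does
depend on symmetry, and it does not recover the result of \cite{Mo} for
Lipschitz domains.

\end{document}
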